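# The equivariant Chiu–Tamarkin invariant of convex domains, and a counterexample to Zhang's capacity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $S^1$- and $\mathbb Z/\ell$-equivariant Chiu–Tamarkin invariants of an arbitrary bounded convex domain in $\mathbb R^{2n}$. At regular levels they are given by the sublevel sets of Clarke's dual action functional. Hence the sheaf-theoretic capacities of a convex domain are its Ekeland–Hofer spectral invariants. We then disprove Zhang's conjecture that these capacities equal the Gutt–Hutchings capacities on all star-shaped domains: the ratio is unbounded on an explicit family in $\mathbb R^8$.

## 1. Introduction

### The invariants

Let $U\subset\mathbb R^{2n}=T^*\mathbb R^n$ be open, and let $P_U$ be its microlocal kernel. The trace of $P_U$ at level $T\ge0$, shifted by $n$, is a complex $F(U;R)_T$ over a coefficient ring $R$. It has an $S^1$-action and an equivariant augmentation $\eta_T:F(U;R)_T\to R$. For $G=S^1$ or $\mathbb Z/\ell$, the Chiu–Tamarkin invariant is
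$$C^G_T(U,R)=\operatorname{RHom}_G(F(U;R)_T,R),$$
and $\eta_T$ is its fundamental class.

Call an augmented $G$-complex **$k$-divisible** if its augmentation is divisible by $u^k$, where $u\in H^2(BG;R)$ is the standard class. Zhang defined two sequences of capacities.

- $\bar c_k(U;\mathbb K)$ is the infimum of the $T$ for which $F(U;\mathbb K)_T$ is $k$-divisible as an $S^1$-complex. Here $\mathbb K$ is a field, and $\bar c_k=\bar c_k(\,\cdot\,;\mathbb Q)$ is the capacity of [Z2].
- $c_k(U)$ is the infimum of the $T$ for which $F(U;\mathbb F_p)_T$ is $k$-divisible as a $\mathbb Z/\ell$-complex whenever the least prime factor $p$ of $\ell$ is large enough [Z1].

### Previous results

Zhang [Z2] constructed the $S^1$-theory and proved $\bar c_k=c_k$ under hypotheses on $P_U$. He computed the invariant for cotangent disk bundles, in terms of loop spaces, and for convex toric domains. On the latter, $c_k=\bar c_k$ is the Gutt–Hutchings capacity $c_k^{GH}$. In [Z1, §1.1] he conjectured that $c_k=c_k^{GH}=c_k^{EH}$ on every bounded star-shaped domain, where $c_k^{EH}$ is the Ekeland–Hofer capacity.

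Kuo, Shende and Zhang [KSZ] identified the *non-equivariant* invariant with filtered symplectic cohomology.

The strongest equivariant results I know are those of Li and Zhang [LZ1, LZ2]. They construct the circle action over any ring, prove Gysin sequences, compare $c_k$ with $\bar c_k$, and give a chain model for all *toric* domains. They also introduce a variant $\hat c_k\le\bar c_k$. It equals $\bar c_k$ on dynamically convex and on toric domains, and it equals $c_k^{GH}$ on convex and concave toric domains. In general they obtain $\hat c_k=c_k^{GH}$ only conditionally on a conjecture, and they expect that $\hat c_k<\bar c_k$ can occur. They announce a forthcoming comparison of $\hat c_k$ with $c_k^{EH}$, which would overlap with the rational case of Theorem A(2) below.

### New results

Let $\omega((q,p),(x,y))=\langle q,y\rangle-\langle p,x\rangle$. Let $U$ be bounded, open and convex with $0\in U$, and put $h(v)=\sup_{z\in U}\omega(z,v)$. For loops $\gamma\in H^1(\mathbb R/\mathbb Z,\mathbb R^{2n})$, taken modulo translation, put
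$$E(\gamma)=\int_0^1h(\dot\gamma)^2,\qquad \mathcal A(\gamma)=\tfrac12\int_0^1\omega(\gamma,\dot\gamma),\qquad \mathcal L_T=\{E<4T\mathcal A\}.$$
Thus $\mathcal L_T$ is a sublevel set of Clarke's dual functional $E/4\mathcal A$ on $\{\mathcal A>0\}$. The circle acts by rotating loops. The Ekeland–Hofer spectral invariants [EH, M] are
$$s_k(U;\mathbb K)=\inf\{T: u^{k-1}\ne0\text{ in }H^*_{S^1}(\mathcal L_T;\mathbb K)\}.$$

Call $T>0$ **regular** if $\mathcal L_b\subset\mathcal L_a$ is an integral homology equivalence for all $b<a$ near $T$. If $U$ is smooth and strongly convex, every $T$ outside the action spectrum is regular, by the critical point theory of Clarke's functional [EH]. In that case the regular values are dense.

For a space $Y$, put $\Phi(Y;R)=\operatorname{fib}(R\to C^*(Y;R))$, with its map to $R$ as augmentation.

**Theorem A.** *Let $U\subset\mathbb R^{2n}$ be any bounded open convex set containing $0$.*

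1. *For regular $T$ there is an equivalence of augmented $G$-complexes*
$$F(U;R)_T\simeq\Phi(\mathcal L_T;R).$$
*This holds for $G=\mathbb Z/\ell$ with $R=\mathbb Z$ or any field, and for $G=S^1$ with $R$ any field.*
2. *For every $k$ and every field $\mathbb K$, we have $\bar c_k(U;\mathbb K)=s_k(U;\mathbb K)$. Moreover $c_k(U)=s_k(U;\mathbb Q)$.*

This extends the computations of [Z2] from convex toric domains to all convex domains, with no symmetry or smoothness assumption. I do not claim that the equivalence in (1) is natural in $T$.

Matijević [M, Theorem A] proved $s_k(U;\mathbb K)=c_k^{GH}(\overline U;\mathbb K)$ for convex $U$. He writes the proof over $\mathbb F_2$ and states that it works over any field. With his theorem, part (2) gives $\bar c_k(U;\mathbb K)=c_k^{GH}(\overline U;\mathbb K)$, and over $\mathbb Q$ it gives the conjectured $c_k=c_k^{GH}$ for convex domains. The proof of Theorem A does not use [M].

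Without convexity the conjecture fails. Put
$$X_\varepsilon=\Big\{(q,p):\ 4\big(|q|^2|p|^2-\langle q,p\rangle^2\big)+\varepsilon^2\big(|q|^2+|p|^2\big)^2\le\pi^{-2}\Big\}.$$
This is a compact star-shaped domain whose smooth boundary is transverse to the rays from $0$. Let $U_\varepsilon$ be its interior.

**Theorem B.** *Let $k\ge1$, $n\ge2k+2$ and $0<\varepsilon<1$. Then for every field $\mathbb K$,*
$$c_k^{GH}(X_\varepsilon)=\frac1{\sqrt{1+\varepsilon^2}},\qquad c_k(U_\varepsilon)\ge\frac1{2\varepsilon},\qquad \bar c_k(U_\varepsilon;\mathbb K)\ge\frac1{2\varepsilon}.$$

So Zhang's conjecture is false for every $k$, even up to a multiplicative constant. The cases $n=2,3$ are not decided here.

On nondegenerate domains, $\bar c_1$ is the symplectic homology capacity $c_{SH}$ [KSZ, LZ2]. Perturbing $X_\varepsilon$ therefore shows that $c_{SH}/c_1^{GH}$ is unbounded on star-shaped domains in $\mathbb R^{2n}$ for $n\ge4$. The inequality $c_1^{GH}\le c_{SH}$, and equality under convexity assumptions, were known [I, A].

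The kernel in §3 is in the spirit of Chiu's construction for the ball [C]. Passing from $\mathbb Z/p$ to $S^1$ goes back to Viterbo [V] and is used in [Z2]. The example $X_\varepsilon$ was suggested by the dilations of Seidel and Solomon [SS].

## 2. Background

Coefficients are $\mathbb Z$ unless stated otherwise, and other coefficients are obtained by base change. All functors are derived, and $C^*$ denotes sheaf cohomology. We use the microsupport estimates of [KS, §5.4], which also hold for unbounded complexes [RS].

The Tamarkin category $\mathcal D$ consists of the sheaves $F$ on $\mathbb R^n\times\mathbb R_t$ with $F\star\mathbb Z_{[0,\infty)}\cong F$. It has translations $\mathsf T_c$ and natural maps $\tau_c:F\to\mathsf T_cF$ for $c\ge0$. The set $\mu s(F)$ consists of the $(q,p)$ such that $\tau(dt+p\,dq)\in SS(F)$ at some point $(q,t)$, for some $\tau>0$.

A kernel is an object of the Tamarkin category of $\mathbb R^n\times\mathbb R^n$. Kernels act on $\mathcal D$ on the right, with unit $I=\mathbb Z_{\Delta\times[0,\infty)}$. We write $K^m$ for convolution powers. The slice $K_{q}\in\mathcal D$ is the restriction of $K$ to the value $q$ of the first variable. We have $(K\star K')_q=K_q\star K'$, and a kernel vanishes if all its slices do.

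For each open $U$ there is a triangle $P_U\to I\to Q_U$. The functor $\star P_U$ kills exactly the objects with $\mu s(F)\cap U=\emptyset$, and $\star Q_U$ kills exactly their left orthogonal.

For a kernel $K$, restrict $K^{\boxtimes m}$ to
$$\{(q_i,q_{i+1},t_i)_{i\in\mathbb Z/m}:\ \textstyle\sum t_i=T\},$$
apply $\Gamma_c$, and shift by $[n]$. This gives a $\mathbb Z/m$-complex $F_m(K)_T$, functorial in $K$, with underlying complex $F_1(K^m)_T$. For $T\ge0$ we have $F_m(I)_T=\mathbb Z$, so a map $K\to I$ gives an augmentation.

We use the following known facts.

**(F1)** If $V\subset W$, then $P_V\star P_W\cong P_V$. If $U_i$ exhaust $U$, then $P_U=\operatorname{hocolim}P_{U_i}$ [Z2, §2.4 and Appendix A].

**(F2)** The non-equivariant map $\eta_T$ vanishes if and only if $\tau_T(P_U)=0$ [Z2, §§3.1, 4.9].

**(F3)** The $S^1$-complex $F(U;R)_T$ is defined over any commutative ring and is functorial in $U$. Over fields it is the one in [Z2]. Its restriction to $\mathbb Z/m$ is $F_m(P_U)_T$, compatibly with inclusions [LZ1, §1.2].

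**(F4)** The property of being $k$-divisible is preserved by increasing $T$ or shrinking $U$ [Z1, Z2].

The first lemma is a form of Tamarkin's separation theorem [T].

**Lemma 2.1.** *Let $F\in\mathcal D$ have compact support. Suppose that all nonzero covectors in $SS(F)$ have $\tau>0$, and that $\mu s(F)\subset U$. Then $F\star Q_U=0$.*

*Proof.* Let $F'\in\mathcal D$ satisfy $\mu s(F')\cap U=\emptyset$. Let $\tilde F$ be the pullback of $F$ by $(q,t,c)\mapsto(q,t-c)$. Let $\pi$ and $\mathrm{pr}$ be the projections to $c$ and to $(q,t)$. Put $\mathcal H=\pi_*\mathcal Hom(\tilde F,\mathrm{pr}^!F')$.

The microsupports of $\tilde F$ and $\mathrm{pr}^!F'$ meet only in the zero section. So do those of $\mathsf T_cF$ and $F'$, for every $c$. By [KS, 5.4.14 and 5.4.4], $\mathcal H$ is constant. Hence
$$\operatorname{RHom}(F\star\mathbb Z_{[0,c)},F')=\operatorname{RHom}(\mathbb Z_{[0,c)},\mathcal H)=0.$$
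For large $c$ we have $\tau_c(F)=0$, so $F$ is a summand of $F\star\mathbb Z_{[0,c)}$. Thus $\operatorname{RHom}(F,F')=0$. ∎

A map *over $I$* is a map of kernels that commutes with given maps to $I$.

**Lemma 2.2.** *Let $C\to I$ be such that $C\star P_W\to P_W$ is invertible. Then any two maps $B\to C$ over $I$ agree after precomposition with $B\star P_W\to B$. For $V\subset W$ there is a unique map $P_V\to C$ over $I$.*

*Proof.* Let $f:B\to C$ be over $I$. The precomposition equals
$$B\star P_W\xrightarrow{f\star P_W}C\star P_W\to C.$$
By hypothesis, $f\star P_W$ is determined by $B\to I$. Taking $B=P_V$ and using (F1) gives uniqueness. The composite $P_V\to P_W\cong C\star P_W\to C$ gives existence. ∎

## 3. A kernel whose traces are spaces of polygons

Write $v=(x,y)\in\mathbb R^{2n}$. For a locally closed set $Z\subset\mathbb R^{2n}_v\times\mathbb R_\theta$, let $\mathcal K(Z)$ be the $!$-pushforward of $\mathbb Z_{\mathbb R^n\times Z}$ under
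$$(q,v,\theta)\mapsto(q,o_q(v,\theta)),\qquad o_q(v,\theta)=\big(q+x,\ \theta-\langle y,q+x/2\rangle\big).$$
Its slices are $o_{q!}\mathbb Z_Z$. The map $o_q$ is a submersion. For a covector with $z=(q+x,p)$, direct computation gives
$$o_q^*(dt+p\,dq)=d\theta-\omega(z-v/2,dv).\tag{3.1}$$

Let $U$ and $h$ be as in Theorem A. Define
$$A=A_U=\mathcal K(\{\theta\ge h(v)\}).$$
Restriction to $v=0$ gives a map $A\to I$. For convex $V\subset W$, restriction gives a map $A_V\to A_W$ over $I$.

**Lemma 3.1.** *The map $A^m\star P_U\to P_U$ is invertible for every $m$.*

*Proof.* It suffices to treat $m=1$. The fibre of $A\to I$ is $\mathcal K(\{v\ne0,\ \theta\ge h(v)\})$. It is the pushforward, along the unit sphere of directions $w$, of the family of kernels
$$K^w=\mathcal K\big(\{(sw,\ sh(w)+\theta'):s>0,\ \theta'\ge0\}\big).$$
By base change it suffices to show that $\mu s(K^w_q)\cap U=\emptyset$ for all $w$ and $q$. Note that $\omega(z,w)<h(w)$ for $z\in U$.

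Suppose the $x$-component of $w$ is nonzero. Then $o_q$ properly embeds the $(s,\theta')$-plane. Covectors in $SS(\mathbb Z_{\{s>0,\theta'\ge0\}})$ have nonpositive $ds$-component. By (3.1), every $z\in\mu s(K^w_q)$ satisfies $h(w)-\omega(z,w)\le0$. So $z\notin U$.

Suppose $w=(0,y)$. Then $K^w_q$ is supported over $q$. If $h(w)\le\langle q,y\rangle$, the whole fibre $T_q^*\mathbb R^n$ misses $U$. Otherwise the fibres of $o_q$ on our set are empty or half-open intervals, so $K^w_q=0$. ∎

By Lemma 2.2 there are unique maps $\alpha^m:P_U\to A_U^m$ over $I$. By uniqueness, they are compatible with inclusions of convex sets and with the maps $A^{m+1}\to A^m$ that send the last factor to $I$.

A *closed $m$-gon* is a tuple $(v_1,\dots,v_m)$ of edge vectors with sum zero. Let $L=\sum h(v_i)$ be its length and $\mathcal A$ its symplectic area. Put
$$\Lambda^m_T=\{\text{closed $m$-gons}:\ L=1,\ 4T\mathcal A\ge1\}.$$
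This is a compact $\mathbb Z/m$-space. Appending a zero edge gives an inclusion $\Lambda_T^m\subset\Lambda_T^{m+1}$.

**Lemma 3.2.** *For $T<0$ we have $F_m(A)_T=0$. For $T>0$ we have $F_m(A)_T\simeq\Phi(\Lambda^m_T)$ as augmented $\mathbb Z/m$-complexes. The maps $A^{m+1}\to A^m$ and $A_V^m\to A_W^m$ induce restriction along the corresponding inclusions of polygon spaces, with polygons taken up to scale.*

*Proof.* By the Künneth formula and base change, $F_m(A)_T[-n]$ is $\Gamma_c$ of the space of tuples $(q_i,v_i,\theta_i)_{i\in\mathbb Z/m}$ with
$$q_{i+1}=q_i+x_i,\qquad\theta_i\ge h(v_i),\qquad\sum_i\big(\theta_i-\langle y_i,q_i+x_i/2\rangle\big)=T.$$
Forgetting the $\theta_i$ is a proper map whose fibres are simplices. So we may replace this space by the space of $(q_i,v_i)$ with $q_{i+1}=q_i+x_i$ and
$$\sum h(v_i)-\sum\langle y_i,q_i+x_i/2\rangle\le T.$$

For fixed $(v_i)$, the $q_i$ are determined up to a common translation. If $\sum y_i\ne0$, the allowed translations form a closed half-space, on which $\Gamma_c$ vanishes. So we may restrict to the closed subset $\sum y_i=0$. There the second sum equals $\mathcal A$, and the space is an oriented affine $\mathbb R^n$-bundle over
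$$\mathcal P_T=\{\text{closed $m$-gons}:\ L-\mathcal A\le T\}.$$
Hence $F_m(A)_T\simeq\Gamma_c(\mathcal P_T)$, and the augmentation is restriction to the zero polygon.

On the open ray through a polygon with $L=1$ and area $\mathcal A$, the condition reads $s-s^2\mathcal A\le T$ with $s>0$.

If $T<0$, the solution set is empty or a closed half-line, and $0\notin\mathcal P_T$. So $\Gamma_c(\mathcal P_T)=0$.

If $T>0$ and $4T\mathcal A\ge1$, the solution set is the whole ray. If $T>0$ and $4T\mathcal A<1$, it has the form $(0,s_1]$ or $(0,s_1]\cup[s_2,\infty)$, and its $\Gamma_c$ vanishes. So we may restrict to the closed cone $\{0\}\cup\mathbb R_{>0}\Lambda^m_T$. Compactifying this cone by a copy of $\Lambda^m_T$ at infinity shows that its $\Gamma_c$ is $\Phi(\Lambda^m_T)$.

Each step is equivariant and commutes with the stated restrictions. ∎

The next proposition shows that, in bounded action, high powers of $A_V$ lie between $P_V$ and $P_W$.

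**Proposition 3.3.** *Let $V$ be bounded, open and convex with $0\in V$. Let $W\supset\overline V$ be open, and let $T>0$. Then there are an integer $N$, a kernel $B\to I$, and maps over $I$*
$$P_V\to B\to P_W,\qquad B\to A_V^N,$$
*such that $F_1(B^j)_T\to F_1(A_V^{Nj})_T$ is invertible for every $j\ge1$.*

*Proof.* In this proof $h$, $A$ and $\Lambda$ refer to $V$. Choose $r>1$ with $r\overline V\subset W$. For $\delta>0$ put
$$A'=\mathcal K(\{\theta\ge\min(rh,\,h+\delta)\}).$$
Restriction gives maps $A\to A'\to I$ and $A\to A'\to\mathsf T_\delta A$. The first composite is the given map to $I$, and the second is $\tau_\delta$.

The fibre of $A'\to\mathsf T_\delta A$ is $\mathcal K(D)$, where
$$D=\{rh\le\theta<h+\delta\}=\{\theta\ge rh\}\setminus\{\theta\ge\max(rh,h+\delta)\}.$$
This set is bounded, and $h(v)\le\delta/(r-1)$ on its closure. It is the difference of the epigraphs of two convex functions. All subgradients of both functions have the form $\omega(z',\cdot)$ with $z'\in r\overline V$. So every nonzero covector in $SS(\mathbb Z_D)$ has the form $\tau(d\theta-\omega(z',dv))$, with $\tau>0$ and $z'\in r\overline V$.

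Now apply (3.1) and the proper direct image estimate. Each slice of $\mathcal K(D)$ has compact support, and its nonzero covectors have $\tau>0$. Its $\mu s$ lies in
$$r\overline V+\{v/2:\ h(v)\le\delta/(r-1)\}.$$
Fix $\delta$ so small that this set lies in $W$. By Lemma 2.1, $A'\star Q_W\cong\mathsf T_\delta A\star Q_W$. Therefore $A\star Q_W\to Q_W$ factors through $\tau_\delta$.

By iteration and naturality of $\tau$, the map $A^N\star Q_W\to Q_W$ factors through $\tau_{N\delta}$. The composite $A^N\to I\to Q_W$ equals $A^N\to A^N\star Q_W\to Q_W$, so it factors through $\tau_{N\delta}(A^N)$. Put
$$B=\operatorname{fib}\big(\tau_{N\delta}(A^N)\big)=A^N\star\mathbb Z_{[0,N\delta)}.$$
Then $B\to I\to Q_W$ vanishes, so $B\to I$ lifts to $P_W$.

Next, the augmentation $\eta_c$ of $V$ factors through $\Phi(\Lambda^3_c)\to\mathbb Z$, by Lemmas 3.1 and 3.2. For large $c$ the space $\Lambda_c^3$ is nonempty, so this map vanishes non-equivariantly. By (F2), $\tau_c(P_V)=0$. Hence $\alpha^N:P_V\to A^N$ lifts to $B$ for large $N$.

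Finally, take $N$ so large that also $N\delta>T$. The cone of $B^j\to A^{Nj}$ is an iterated extension of shifts of kernels $\mathsf T_{iN\delta}A^{Nj}$ with $i\ge1$. Their traces at $T$ are $F_{Nj}(A)_{T-iN\delta}$, which vanish by Lemma 3.2. ∎

## 4. Proof of Theorem A(1) for cyclic groups

For a polygon $v$ with $L=1$, let $\rho(v)$ be the loop that starts at the initial vertex at time $0$ and runs along $v$ with $h(\dot\gamma)=1$. This defines maps $\rho:\Lambda^m_b\to\mathcal L_a$ for $b<a$. They commute with appending zero edges. They are continuous in $H^1$, because the velocities are bounded and converge almost everywhere when the polygons converge.

In the other direction, let $\sigma_m(\gamma)$ be the polygon with vertices $\gamma(i/m)$, rescaled so that $L=1$. This map is $\mathbb Z/m$-equivariant, with the sense of rotation chosen to match the cyclic permutation.

**Lemma 4.1.** *Let $0<c<b$. For all large $m$, the map $\sigma_m$ sends $\mathcal L_c$ to $\Lambda^m_b$, and the following hold.*

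1. *For $a>b$, the map $\rho\sigma_m:\mathcal L_c\to\mathcal L_a$ is homotopic to the inclusion.*
2. *For $c'<c$ and every $j$, the map $\sigma_m\rho:\Lambda^j_{c'}\to\Lambda_b^m\subset\Lambda_b^{jm}$ is homotopic to the inclusion.*

*Proof.* Choose $C$ with $|v|\le Ch(v)$. Suppose an arc of Euclidean length $\lambda$ is replaced by a convex combination of itself and its linearly parametrized chord. Then $\mathcal A$ changes by at most $\lambda^2$, as one sees by placing the origin at the start of the arc.

Do this to $\gamma\in\mathcal L_c$ on each interval of a partition of $[0,1]$ with mesh at most $1/m$. By Cauchy–Schwarz, the total change in area is at most
$$\frac1m\int|\dot\gamma|^2\le\frac{4C^2c}{m}\,\mathcal A(\gamma).$$
The energy $E$ does not increase, since $h^2$ is convex. The inscribed polygon satisfies $L^2\le E(\gamma)$. Take $m$ with $b(1-4C^2c/m)>c$. Then all the modified loops lie in $\mathcal L_b$, and all these inscribed polygons rescale into $\Lambda_b$.

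(1) Deform $\gamma$ linearly to its piecewise linear interpolation at the times $i/m$. Then move the duration $d_i$ of each edge $v_i$ linearly from $1/m$ to $h(v_i)/L$. The area is unchanged. The energy $\sum h(v_i)^2/d_i$ is convex along this path and minimal at its end, so it does not increase. The velocities stay locally bounded, so the homotopy is continuous in $H^1$. Finally rescale.

(2) Let $\gamma=\rho(v)$. Consider two partitions of $[0,1]$ into $jm$ intervals, where intervals of length zero are allowed. The first consists of $m$ equal intervals followed by intervals of length zero. The second cuts the time interval of each edge of $v$ into $m$ equal parts. Linear interpolation between them keeps the mesh at most $1/m$.

This gives a homotopy in $\Lambda_b^{jm}$ from $\sigma_m\rho(v)$ to the polygon in which each $v_i$ is replaced by $m$ copies of $v_i/m$. Redistributing an edge among consecutive slots changes neither $L$ nor $\mathcal A$. Finitely many such moves lead to $(v_1,\dots,v_j,0,\dots,0)$. ∎

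Now let $T$ be regular. For $a\ge T$ put $U_a=\sqrt{T/a}\,U$. Up to scale, the polygon spaces of $U_a$ at level $T$ are the spaces $\Lambda^m_a$ of $U$. Define graded groups
$$\mathcal F_a=H^*F_1(P_{U_a})_T,\qquad \mathcal G_a=\varprojlim_mH^*\Phi(\Lambda_a^m),\qquad \mathcal S_a=H^*\Phi(\mathcal L_a).$$
Each family has structure maps from level $a$ to level $b$ for $a>b$. By (F1), $\mathcal F_T=\varinjlim_{a\downarrow T}\mathcal F_a$.

**Step 1: sheaves and polygons.** The maps $\alpha^m$ give maps $\alpha:\mathcal F_a\to\mathcal G_a$ that commute with the structure maps. For $a>b$, apply Proposition 3.3 to $V=U_a$ and $W=U_b$. It gives
$$\beta:\mathcal G_a\to H^*F_1(A_V^N)_T\cong H^*F_1(B)_T\to\mathcal F_b.$$
By Lemma 2.2, the composites $P_V\to B\to A_V^N$ and $P_V\to B\to P_W$ are the canonical maps. So $\beta\alpha$ is the structure map.

To compute $\alpha\beta$, consider the two maps over $I$
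$$B^j\to A_V^{Nj}\to A_W^{Nj},\qquad B^j\to B\to P_W\to A_W^{Nj}.$$
The map $B^{j+1}\to B^j$ factors through $B^j\star P_W$. By Lemmas 2.2 and 3.1, the two maps agree after precomposition with it. Taking traces at $T$ for every $j$ shows that $\alpha\beta$ is also the structure map. Hence
$$\alpha:\ \mathcal F_T\xrightarrow{\ \cong\ }\varinjlim_{a\downarrow T}\mathcal G_a.\tag{4.1}$$

**Step 2: polygons and loops.** By Lemma 4.1, the maps $\rho^*:\mathcal S_a\to\mathcal G_b$ and $\sigma_m^*:\mathcal G_b\to\mathcal S_c$ compose to structure maps in both orders. Hence
$$\rho^*:\ \varinjlim_{a\downarrow T}\mathcal S_a\xrightarrow{\ \cong\ }\varinjlim_{a\downarrow T}\mathcal G_a.\tag{4.2}$$

**Step 3: the equivariant map.** Fix $c<T$ close to $T$. For large $m$ we have a map of augmented $\mathbb Z/m$-complexes
$$F_m(P_U)_T\to F_m(A_U)_T\simeq\Phi(\Lambda^m_T)\xrightarrow{\sigma_m^*}\Phi(\mathcal L_c).\tag{4.3}$$
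By Lemma 2.2, the underlying map of the first arrow is induced by $\alpha^m$. So on cohomology, (4.3) is (4.1) followed by $\sigma_m^*:\varinjlim\mathcal G_a\to\mathcal S_c$.

By Lemma 4.1(1), composing this last map with (4.2) gives the restriction $\varinjlim\mathcal S_a\to\mathcal S_c$. That restriction is invertible because $T$ is regular. Hence (4.3) is an equivalence.

Regularity also gives $\Phi(\mathcal L_T)\simeq\Phi(\mathcal L_c)$. Take $m$ to be a large multiple of $\ell$, restrict to $\mathbb Z/\ell$, and use (F3). This proves Theorem A(1) for $\mathbb Z/\ell$ over $\mathbb Z$, and hence over every field. ∎

We also record that **$H_*(\mathcal L_T;\mathbb Z)$ is finitely generated** for regular $T$. Take $c<b<b'<a$ near $T$. By Lemma 4.1(1), the homology equivalence $\mathcal L_c\to\mathcal L_a$ factors up to homotopy through $\Lambda^m_b\subset\Lambda^m_{b'}$. In the sphere $\{L=1\}$, the compact set $\Lambda_b^m$ lies in the interior of $\Lambda^m_{b'}$. So this inclusion factors through a compact polyhedron.

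## 5. The circle action and the capacities

Let $p$ be a prime dividing $\ell$. The circle bundle $\pi:B\mathbb Z/\ell\to BS^1$ has Euler class $\ell u$, which vanishes modulo $p$. So the unit $\mathbb F_p\to\pi_*\mathbb F_p$ has a retraction $r$. This is the splitting of the Gysin sequence used in [LZ2].

For $S^1$-complexes $F,S$ over $\mathbb F_p$ we have
$$\operatorname{Hom}_{\mathbb Z/\ell}(F,S)=\operatorname{Hom}_{S^1}(F,S\otimes\pi_*\mathbb F_p).$$
Composition with $r$ therefore turns a $\mathbb Z/\ell$-map $f$ into an $S^1$-map $\bar f$. This operation fixes $S^1$-maps and commutes with composition with them.

Moreover, $f$ and $\bar f$ have the same underlying map. Indeed, non-equivariantly $r$ agrees with evaluation at a point of the fibre, since both are the identity on $H^0$. We obtain the following.

**(∗)** Over $\mathbb F_p$, two augmented $S^1$-complexes that are equivalent as augmented $\mathbb Z/\ell$-complexes are equivalent as augmented $S^1$-complexes. An augmented $S^1$-complex is $k$-divisible if and only if its restriction to $\mathbb Z/\ell$ is.

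**Proof of Theorem A(1) for $S^1$.** In positive characteristic, apply (∗) and §4.

For characteristic zero, put $F=F(U;\mathbb Z)_T$ and $S=\Phi(\mathcal L_T;\mathbb Z)$, with augmentations $\eta_F$ and $\eta_S$. Both underlying complexes are perfect by §4. Put
$$M=\operatorname{RHom}_{S^1}(F,S),\qquad M'=\operatorname{RHom}_{S^1}(F,\mathbb Z).$$
In each degree these are computed on a finite skeleton of $BS^1$. So their cohomology is finitely generated in each degree, and they commute with base change.

Let $Q$ be the cokernel of $\eta_S\circ-:H^0M\to H^0M'$. Consider the primes $p$ for which $H^1M$ and $Q$ have no $p$-torsion. This excludes only finitely many primes.

For such a $p$, the augmented $S^1$-equivalence modulo $p$ lifts to some $f_1\in H^0M$. It satisfies $\eta_Sf_1-\eta_F\in pH^0M'$. So the class of $\eta_F$ in $Q$ is divisible by infinitely many primes, and is therefore torsion.

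Fix one such $p$ and localize at it. The class of $\eta_F$ in $Q$ now vanishes. So $\eta_Sf_1-\eta_F$ lies in the image of $H^0M$ and is divisible by $p$. Since $Q$ has no $p$-torsion, it equals $p\,\eta_Sg$ for some $g\in H^0M$.

The map $f=f_1-pg$ preserves the augmentations. Its cone is perfect over $\mathbb Z_{(p)}$ and vanishes modulo $p$, so it vanishes. Base change from $\mathbb Z_{(p)}$ completes the proof. ∎

**Lemma 5.1.** *Let $Y$ be an $S^1$-space of CW homotopy type with finite-dimensional homology over a field $\mathbb K$. Then $\Phi(Y;\mathbb K)$ is $k$-divisible if and only if $u^{k-1}\ne0$ in $H^*_{S^1}(Y;\mathbb K)$.*

*Proof.* The cofibre of $u^k:\mathbb K[-2k]\to\mathbb K$ is the unit $\iota:\mathbb K\to C^*(S^{2k-1})$. So $\Phi(Y)$ is $k$-divisible if and only if $\iota$ factors equivariantly through $\mathbb K\to C^*(Y)$.

Poincaré duality on $\mathbb{CP}^{k-1}$ gives, naturally in $Y$,
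$$\operatorname{Hom}_{S^1}\big(C^*(Y),C^*(S^{2k-1})\big)\cong H_{2k-2}(Y\times_{S^1}S^{2k-1})\cong H^{S^1}_{2k-2}(Y).$$
The second isomorphism holds because $Y\times_{S^1}S^{2k-1}\to Y_{hS^1}$ is $(2k-1)$-connected. When $Y$ is a point, $\iota$ corresponds to $[\mathbb{CP}^{k-1}]$. So the condition is that $H^{S^1}_{2k-2}(Y)\to H_{2k-2}(BS^1)$ is onto. Dually, this says $u^{k-1}\neq0$. ∎

**Proof of Theorem A(2).** First let $U$ be smooth and strongly convex, so that the regular values are dense. Part (1), Lemma 5.1 and (F4) give $\bar c_k(U;\mathbb K)=s_k(U;\mathbb K)$.

Let $T$ be regular. By (∗) and Lemma 5.1, $T$ satisfies the condition defining $c_k(U)$ if and only if $u^{k-1}\ne0$ in $H^*_{S^1}(\mathcal L_T;\mathbb F_p)$ for all large $p$. The group $H_{S^1}^{2k-2}(\mathcal L_T;\mathbb Z)$ is finitely generated. So this holds if and only if $u^{k-1}\ne0$ over $\mathbb Q$. Hence $c_k(U)=s_k(U;\mathbb Q)$.

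For general $U$ and $r>1$, choose a smooth strongly convex $V$ with $V\subset U\subset rV$. All the invariants are monotone, and $s_k(rV)=r^2s_k(V)$. Let $r\to1$. ∎

## 6. Proof of Theorem B

Write $z=q+ip\in\mathbb C^n$ and put
$$S=\pi|z|^2,\qquad M=2\pi|q\wedge p|,\qquad H=\sqrt{M^2+\varepsilon^2S^2}.$$
Then $X_\varepsilon=\{H\le1\}$. The function $H$ is $2$-homogeneous, $O(n)$-invariant and smooth away from $0$. Its flow on $\partial X_\varepsilon$ is the Reeb flow. Our convention is that $S$ generates $z\mapsto e^{2\pi it}z$.

### The sheaf capacities are large

Let $\pi R^2=1/\varepsilon$. Take a smooth compactly supported radial function $f\ge0$ on $\mathbb R^n$ with $|q|^2+|df(q)|^2<R^2$ on its support. We can make $2f(0)$ arbitrarily close to
$$2\int_0^R\sqrt{R^2-r^2}\,dr=\frac1{2\varepsilon}.$$

Let $F=\mathbb K_{\{-f(q)\le t<f(q)\}}$. Its nonzero covectors have $\tau>0$, and
$$\mu s(F)\subset\{(q,\pm df(q)):q\in\operatorname{supp}f\}.$$
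On this set $M=0$ and $\varepsilon S<1$, so it lies in $U_\varepsilon$. By Lemma 2.1, $F\cong F\star P_{U_\varepsilon}$.

Let $0\le T<2f(0)$. Restricting to $q=0$ shows that $\tau_T(F)\ne0$. Hence $\tau_T(P_{U_\varepsilon})\ne0$ over $\mathbb K$. By (F2), $\eta_T$ is nonzero non-equivariantly. Since $u$ vanishes non-equivariantly, $\eta_T$ is not divisible by $u$, either for $S^1$ or for any $\mathbb Z/\ell$. This proves both lower bounds.

### The Gutt–Hutchings capacities are small

We use two known results.

**(GH)** The capacity $c_k^{GH}$ is finite, monotone and conformal. On a nondegenerate smooth star-shaped domain it is the period of a closed Reeb orbit of Conley–Zehnder index $n-1+2k$ [GH, Theorem 1.1].

Let $\mu_-$ be the lower semicontinuous extension of the Conley–Zehnder index.

**(MB)** Let $N$ be a Morse–Bott manifold of simple closed Reeb orbits, and let $g$ be a Morse function on $N/S^1$. Then there are arbitrarily $C^\infty$-small perturbations of the contact form with the following property. In a fixed neighbourhood of $N$ and of its period, the closed orbits are nondegenerate and correspond to the critical points $x$ of $g$, with indices $\mu_-(N)+\operatorname{ind}x$ [B, §2.2].

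The index $\mu_-$ is additive under direct sums, and composing with a loop of Maslov index $\nu$ adds $2\nu$. In dimension two, rotation through the angle $2\pi\nu$ has $\mu_-=2\lceil\nu\rceil-1$. A *positive shear*, meaning the flow of $\kappa p^2$ with $\kappa>0$, has $\mu_-=0$ and nullity $1$.

**The closed orbits.** The subspace $\mathbb C^2\times0$ is invariant under the flow. On it put
$$w_\pm=(z_1\pm iz_2)/\sqrt2,\qquad x_\pm=\pi|w_\pm|^2.$$
Then $S=x_++x_-$ and $M=|x_+-x_-|$. Every orbit is $O(n)$-equivalent to one in $\mathbb C^2$ with $x_+\ge x_-$. In time $T$, the coordinate $w_\pm$ rotates through the angle $2\pi\nu_\pm$, where
$$\nu_\pm=T(\varepsilon^2S\pm M).$$
In particular $\nu_++\nu_->0$. The orbit has period $T$ if and only if $\nu_+$ is a positive integer and either $x_-=0$ or $\nu_-\in\mathbb Z$.

The linearized flow on the contact hyperplane splits into its part in $\mathbb C^2$ and $n-2$ identical normal blocks, one for each of $z_3,\dots,z_n$.

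*The part in $\mathbb C^2$.* If $x_-=0$, then $\mu_-=2\nu_++2\lceil\nu_-\rceil-1\ge1$. Now let $x_->0$. The Hessian of $H$ in $(x_+,x_-)$ is positive semidefinite of rank one, with radial kernel. So the path is a loop of Maslov index $\nu_++\nu_-$ composed with a positive shear. Hence $\mu_-=2(\nu_++\nu_-)$, and the nullity is $1$.

*A normal block when $M>0$.* The infinitesimal rotations in the coordinate planes $(1,3)$ and $(2,3)$ show that $z_1(t)$ and $z_2(t)$ solve the linearized equation in the $z_3$-plane. These solutions are periodic. They are linearly independent over $\mathbb R$ because $M>0$. So the block is a loop. Its Maslov index is the winding number of $z_1=(w_++w_-)/\sqrt2$, which is $\nu_+$ because $|w_+|>|w_-|$. Hence $\mu_-=2\nu_+-1$, and the nullity is $2$.

*A normal block when $M=0$.* After a rotation and a time shift, the orbit is $e^{2\pi i\varepsilon t}Re_1$. In the frame rotating with it, the Hamiltonian is $H-\varepsilon S$. Its quadratic part in $z_3$ is $2\pi^2R^2p_3^2$, which generates a positive shear. Hence $\mu_-=2\nu_+$.

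Adding the contributions gives:

| orbit | conditions | $\mu_-$ |
|---|---|---|
| $x_-=0$ | $T=\nu_+/\sqrt{1+\varepsilon^2}$ | at least $1+(n-2)(2\nu_+-1)$ |
| $0<x_-<x_+$ | $-\nu_+<\nu_-<\nu_+$ | $2(\nu_++\nu_-)+(n-2)(2\nu_+-1)$ |
| $x_-=x_+$ | $\nu_-=\nu_+$ | $2n\nu_+$ |

Put $d=n-1+2k$. The hypothesis $n\ge2k+2$ gives $n<d\le2n-3$. Orbits in the last row have $\mu_-\ge2n>d$. Orbits with $\nu_+\ge2$ have $\mu_-\ge3n-5>d$. So every closed orbit with $\mu_-\le d$ belongs to one of two families:

- the *short* orbits, with $x_-=0$, $\nu_+=1$ and period $1/\sqrt{1+\varepsilon^2}$;
- the family $N=\{H=1,\ M=\varepsilon^2S\}$, with $(\nu_+,\nu_-)=(1,0)$ and $\mu_-=n$.

**Removing the family $N$.** Let $\mathbb T^2\subset N\cap\mathbb C^2$ be the torus with $x_+>x_-$. Then
$$N=O(n)\times_{SO(2)\times O(n-2)}\mathbb T^2,$$
so $\dim N=2n-2$. The nullity computed above is $1+2(n-2)=\dim N-1$. Hence $N$ is Morse–Bott.

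On $\mathbb T^2$ the Reeb flow rotates $w_+$ once and fixes $w_-$. The group $SO(2)$ acts simply transitively on the phase of $w_-$. Hence
$$N/S^1\cong O(n)/O(n-2),$$
which is an $S^{n-2}$-bundle over $S^{n-1}$. It has a Morse function with exactly four critical points, of indices $0$, $n-2$, $n-1$ and $2n-3$. By (MB), a small perturbation replaces $N$ by orbits of indices
$$n,\qquad 2n-2,\qquad 2n-1,\qquad 3n-3.$$
None of these equals $d$. This remains true after a further, much smaller perturbation that makes all closed orbits nondegenerate.

We thus obtain nondegenerate star-shaped domains $X_i\to X_\varepsilon$ in $C^\infty$. They have no orbit of index $d$ in a fixed neighbourhood of $N$ and of its period. By (GH), each $X_i$ has an orbit $\gamma_i$ of index $d$ and period $c_k^{GH}(X_i)$. These periods converge to $c_k^{GH}(X_\varepsilon)$, by monotonicity and conformality.

A subsequence of the $\gamma_i$ converges to a closed orbit $\gamma$ on $\partial X_\varepsilon$ with $\mu_-(\gamma)\le d$. This orbit does not belong to the family $N$, so it is short. Therefore $c_k^{GH}(X_\varepsilon)=1/\sqrt{1+\varepsilon^2}$. ∎

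## References

[A] J. Ahn, *Comparison of symplectic capacities*, arXiv:2504.10431.

[B] F. Bourgeois, *A Morse–Bott approach to contact homology*, Ph.D. thesis, Stanford, 2002.

[C] S.-F. Chiu, *Nonsqueezing property of contact balls*, Duke Math. J. 166 (2017).

[EH] I. Ekeland, H. Hofer, *Convex Hamiltonian energy surfaces and their periodic trajectories*, Comm. Math. Phys. 113 (1987).

[GH] J. Gutt, M. Hutchings, *Symplectic capacities from positive $S^1$-equivariant symplectic homology*, Algebr. Geom. Topol. 18 (2018).

[I] K. Irie, *Symplectic homology of fiberwise convex sets and homology of loop spaces*, J. Symplectic Geom. 20 (2022).

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[KSZ] C. Kuo, V. Shende, B. Zhang, *On the Hochschild cohomology of Tamarkin categories*, arXiv:2312.11447.

[LZ1] W. Li, B. Zhang, *Cyclic homology of sheaf categories*, arXiv:2611.21205.

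[LZ2] W. Li, B. Zhang, *Capacities from the Chiu–Tamarkin complex II: Product formula and toric domains*, arXiv:2611.21220.

[M] S. Matijević, *Positive ($S^1$-equivariant) symplectic homology of convex domains, higher capacities, and Clarke's duality*, arXiv:2410.13673.

[RS] M. Robalo, P. Schapira, *A lemma for microlocal sheaf theory in the ∞-categorical setting*, Publ. RIMS 54 (2018).

[SS] P. Seidel, J. Solomon, *Symplectic cohomology and $q$-intersection numbers*, Geom. Funct. Anal. 22 (2012).

[T] D. Tamarkin, *Microlocal condition for non-displaceability*, arXiv:0809.1584.

[V] C. Viterbo, *Exact Lagrange submanifolds, periodic orbits and the cohomology of free loop spaces*, J. Differential Geom. 47 (1997).

[Z1] B. Zhang, *Capacities from the Chiu–Tamarkin complex*, arXiv:2103.05143.

[Z2] B. Zhang, *Idempotence of microlocal kernels and $S^1$-equivariant Chiu–Tamarkin invariant*, arXiv:2306.12316.
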